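\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Complete submanifolds of $\R^{n}$: optimal constants for properness and finite topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a complete $m$-dimensional immersed submanifold $M$ of $\R^n$ let $a(M)=\limsup\rho|\alpha|$, where $\rho$ is the intrinsic distance to a point and $|\alpha|$ is the operator norm of the second fundamental form. We prove that $M$ has finite topology if $a(M)<a_0=2.107\ldots$ and is properly immersed if $a(M)<a_1=3.644\ldots$, where $a_0\log a_0=\pi/2$ and $a_1\log a_1=3\pi/2$. Both constants are optimal for all $n>m\geq2$. The conclusions persist if the bound on $|\alpha|$ holds only up to an error in $L^m$. In particular $\int_M|\alpha|^m\,dV<\infty$ implies properness and finite topology, which answers a question of Bessa, Jorge and Montenegro.
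\end{abstract}

\section{Introduction}

Let $\varphi:M^m\to\R^n$ be a smooth isometric immersion of a connected, complete, noncompact manifold, with second fundamental form $\alpha$. If $M$ is minimal and $\int_M|\alpha|^m\,dV<\infty$, then $\varphi$ is proper and $M$ is a closed manifold with finitely many points removed. This goes back to Osserman and Chern--Osserman \cite{CO} for $m=2$ and to Anderson \cite{An} in general. For surfaces minimality is not needed, by the work of White \cite{Wh} and M\"uller--\v{S}ver\'ak \cite{MSv}. In higher dimension, do Carmo and Elbert \cite{CE} reached the same conclusions for hypersurfaces under a stronger hypothesis involving $\nabla\alpha$. From $\int_M|\alpha|^m\,dV<\infty$ alone it is known that the number of ends is finite, see Carron \cite{Ca} and Zhang \cite{Zh}. The bounds for the ordinary Betti numbers in \cite{Zh} assume that the ends are graphs.

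Bessa, Jorge and Montenegro \cite{BJM} considered a pointwise condition. Fix $p\in M$, assume $\varphi(p)=0$, and put
\[
\rho(x)={\rm dist}_M(p,x),\qquad a(M)=\limsup_{x\to\infty}\rho(x)|\alpha(x)|.
\]
They proved that $a(M)<1$ implies properness and finite topology, and they asked whether $\int_M|\alpha|^m\,dV<\infty$ does too. Their theorem was carried over to other ambient spaces by Bessa--Costa \cite{BC} and Gimeno--Palmer \cite{GP}, and the ends were studied further in \cite{BGP}. In all of these works the threshold is $1$.

In this paper we find the optimal thresholds, which are different for the two conclusions, and we answer the question affirmatively.

Throughout, $|\alpha|=\max_{|v|=1}|\alpha(v,v)|$. By polarization, $|\alpha(v,w)|\leq|\alpha||v||w|$. Let $\bar a(M)\in[0,\infty]$ be the infimum of the numbers $a\geq0$ for which
\begin{equation}\label{hyp}
\lim_{R\to\infty}\int_{\{R\leq\rho\leq2R\}}\Big(|\alpha|-\frac a\rho\Big)_+^m\,dV=0.
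\end{equation}
This number is invariant under scaling and independent of $p$. Clearly $\bar a(M)\leq a(M)$, and $\bar a(M)=0$ if $\int_M|\alpha|^m\,dV<\infty$. Define $a_0=2.107\ldots$ and $a_1=3.644\ldots$ by
\[
a_0\log a_0=\frac\pi2,\qquad a_1\log a_1=\frac{3\pi}2 .
\]

\begin{theorem}\label{main}
Let $M$ be a complete $m$-dimensional immersed submanifold of $\R^n$.
\begin{itemize}
\item[(i)] If $\bar a(M)<a_1$, then $M$ is properly immersed. In fact $\liminf_{x\to\infty}|\varphi|/\rho>0$.
\item[(ii)] If $\bar a(M)<a_0$, then $M$ also has finite topology, that is, it is diffeomorphic to the interior of a compact manifold with boundary.
\item[(iii)] If $\bar a(M)=0$, then $M$ is diffeomorphic to a closed manifold with finitely many points removed.
\end{itemize}
\end{theorem}

\begin{corollary}
If $\int_M|\alpha|^m\,dV<\infty$, then $M$ is properly immersed and is diffeomorphic to a closed manifold with finitely many points removed.
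\end{corollary}

Statements (i) and (ii) fail at the endpoints, already for the pointwise invariant and for hypersurfaces, hence in every codimension.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] For every $m\geq2$ there is a connected, properly embedded hypersurface $M\subset\R^{m+1}$ with $a(M)=a_0$ and infinitely many ends.
\item[(ii)] For every $m\geq1$ there is a connected, complete hypersurface $M$ immersed in $\R^{m+1}$ with $a(M)=a_1$ which is not proper.
\end{itemize}
\end{theorem}

The Hilbert--Schmidt norm of $\alpha$ is at least $|\alpha|$, so Theorem \ref{main} holds for that norm as well. For $m\geq 2$ its best constants lie in $[a_i,\sqrt m\,a_i]$, and we do not determine them.

For minimal $M$ the Gauss equation gives $|\alpha(v,v)|^2\leq-{\rm Ric}(v,v)$ for unit $v$. Thus $a(M)^2\leq-b(M)$, where $b(M)=\liminf_{x\to\infty}\rho^2\min_{|v|=1}{\rm Ric}(v,v)$. The condition $b(M)>-1$ of \cite{BJM} can therefore be relaxed to $b(M)>-a_0^2\approx-4.44$ for finite topology, and to $b(M)>-a_1^2\approx-13.28$ for properness. Finally, the pointwise statement has the following version, which improves the Hadamard case of \cite[Theorem 1.2]{BC} for $\kappa=0$.

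\begin{theorem}\label{had}
Let $M$ be a complete immersed submanifold of a Hadamard manifold. If $a(M)<a_1$, then $M$ is properly immersed. If $a(M)<a_0$, then $M$ also has finite topology.
\end{theorem}

The constants come from comparing minimal geodesics with a logarithmic spiral, in the manner of the classical proof of Schur's bow lemma. Petrunin \cite{Pe} applies that lemma to geodesics of compact submanifolds. To handle the integral hypothesis we use varifold limits, as in \cite{Al,Hu}, and a version of Reifenberg's iterated projections \cite{Re}. Proposition \ref{flat} is related to Semmes' chord-arc surfaces \cite{Se}, but it assumes neither embeddedness nor an upper volume bound.

\section{Proof of Theorem \ref{main}}

\subsection{Two lemmas on curves}

\begin{lemma}\label{spiral}
Let $a>0$ and let $c:[0,1]\to\R^n$ be a unit speed curve with $c(0)=0$. Suppose that on $[e^{-3\pi/(2a)},1]$ it is $C^{1,1}$ with $|c''(s)|\leq a/s$. Then
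\[
\langle c(1),c'(1)\rangle\geq\kappa_0:=\frac{1-a^2e^{-\pi/a}}{1+a^2},\qquad
|c(1)|\geq\kappa_1:=\frac{a-a^2e^{-3\pi/(2a)}}{1+a^2}.
\]
Moreover, $\kappa_i>0$ if and only if $a<a_i$.
\end{lemma}

\begin{proof}
Let $\sigma\in\{0,\pi/2\}$, $s_0=e^{-\sigma/a}$ and $s_1=s_0e^{-\pi/a}$. For $s\in[s_1,1]$ the angle between $c'(s)$ and $c'(s_0)$ is at most $|u|\leq\pi$, where $u=a\log(s/s_0)$. A primitive of $\cos u$ with respect to $s$ is $s(\cos u+a\sin u)/(1+a^2)$. Hence
\[
\langle c(1),c'(s_0)\rangle\geq-s_1+\int_{s_1}^1\cos u\,ds
=\frac{\cos\sigma+a\sin\sigma-a^2e^{-(\pi+\sigma)/a}}{1+a^2}.\qedhere
\]
\end{proof}

This already proves (i) and (ii) with $a(M)$ in place of $\bar a(M)$. Indeed, the lemma applies to the rescaled image of a minimal geodesic from $p$ to any distant point $x$. It gives $|\varphi(x)|\geq\kappa_1\rho(x)$, and if $\kappa_0>0$ it shows that $x$ is not a critical point of $|\varphi|$. The rest of this section deals with the integral hypothesis.

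\begin{lemma}\label{chord}
Let $c$ be a $1$-Lipschitz curve in $\R^n$ such that $|c(s+h)-c(s)|\geq h-\Lambda^2h^3/24$ for all $s$ and all $0<h<h_0$. Then $c$ is a unit speed $C^{1,1}$ curve and $|c''|\leq\Lambda$.
\end{lemma}

\begin{proof}
Clearly $|c'|=1$ a.e. The variance of $c'$ on $[s,s+h]$ equals $1-h^{-2}|c(s+h)-c(s)|^2$, which is at most $\Lambda^2h^2/12$ for small $h$. By Campanato's criterion $c'$ is Lipschitz. Where $c''(s)$ exists, the variance is $|c''(s)|^2h^2/12+o(h^2)$.
\end{proof}

\subsection{$M$ is almost flat at small scales}

Fix $a>0$ satisfying (\ref{hyp}), and assume in this subsection that $m\geq2$. We write $d$ and $B(x,r)$ for the distance and the open balls of $M$, $\B(z,r)$ for the open balls of $\R^n$, and $\omega_m$ for the volume of the unit $m$-ball. Let $D(x,r)\supset B(x,r)$ be the component of $\varphi^{-1}(\B(\varphi(x),r))$ containing $x$. Let $P(x)$ be the orthogonal projection onto $T_xM$ and $H={\rm tr}\,\alpha$, so that $|H|\leq m|\alpha|$.

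We use the following known results.
\begin{itemize}
\item The Michael--Simon inequality \cite{MS}: $\|u\|_{m/(m-1)}\leq C_m\int_M(|\nabla u|+|H||u|)$ for Lipschitz $u$ with compact support.
\item Allard's compactness theorem \cite{Al}: integral varifolds with locally uniformly bounded mass and first variation subconverge to an integral varifold.
\item Allard's regularity theorem \cite{Al}: there is $\delta=\delta(m,n)>0$ such that an integral $m$-varifold in $\B(z,r)$ with $z$ in its support, mass at most $(1+\delta)\omega_mr^m$ and mean curvature at most $\delta/r$ is, in $\B(z,\delta r)$, a $C^{1,1/2}$ graph of small slope and multiplicity one. Difference quotients in the mean curvature system show that this graph is of class $W^{2,2}_{\rm loc}$.
\end{itemize}

There are $v_0,C_0>0$, depending only on $m$, such that for $\rho(x)$ large and $r/\rho(x)$ small
\begin{gather}
\vol B(x,r)\geq v_0r^m,\label{low}\\
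\vol D(x,2r)\leq\tfrac32\omega_m(2r)^m\ \Longrightarrow\ D(x,r)\subset B(x,C_0r).\label{diam}
\end{gather}
The argument is standard, compare \cite{To}. Put $v(t)=\vol B(x,t)$. We may assume $v(r)\leq r^m$, and then $\|\alpha\|_{L^m(B(x,r))}$ is small by (\ref{hyp}). For a.e.\ $t\leq r$ the Michael--Simon and H\"older inequalities give
\[
v^{1-1/m}\leq C_m\big(v'+m\|\alpha\|_{L^m(B(x,r))}\,v^{1-1/m}\big).
\]
Absorbing the last term and integrating gives (\ref{low}). If the connected set $D(x,r)$ leaves $B(x,2kr)$, it contains points at distances $0,2r,\ldots,2kr$ from $x$. The balls of radius $r$ about them are disjoint and lie in $D(x,2r)$. So (\ref{low}) gives (\ref{diam}).

\begin{proposition}\label{flat}
Let $\rho(x_j)\to\infty$ and $r_j/\rho(x_j)\to0$, and put $\varphi_j=(\varphi-\varphi(x_j))/r_j$. After passing to a subsequence, there is an $m$-plane $\Pi\ni0$ such that for every $L>0$:
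\begin{itemize}
\item[(a)] $d(y,z)/r_j-|\varphi_j(y)-\varphi_j(z)|\to0$ uniformly for $y,z\in B(x_j,Lr_j)$;
\item[(b)] the immersed balls $\varphi_j|_{B(x_j,Lr_j)}$ converge to $\Pi\cap\B(0,L)$ in Hausdorff distance, and as varifolds with multiplicity one.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\lambda(x)$ be the supremum of the $r$ such that $\vol D(x,t)\leq\frac32\omega_mt^m$ for all $t\leq r$. On each compact set $\lambda$ has a positive lower bound. In Steps 1--3 we assume that
\begin{equation}\label{apriori}
\lambda\geq r_j/2\quad\text{on }B(x_j,L_jr_j),\quad\text{for some }L_j\to\infty,
\end{equation}
and we measure everything in the metric induced by $\varphi_j$. By (\ref{low}), (\ref{apriori}) and Gromov's compactness theorem, a subsequence of the pointed spaces $(M,x_j)$ converges to a proper length space $X$, and $\varphi_j$ converges to a $1$-Lipschitz map $f:X\to\R^n$.

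\emph{Step 1: local limits are sums of planes.} Let $y_j\to y\in X$ and $t\leq1/4$. By (\ref{diam}), $D(y_j,t)$ has bounded diameter and is properly immersed in $\B(\varphi_j(y_j),t)$. By (\ref{hyp}), $\int_{D(y_j,t)}|\alpha|\to0$. So a subsequence converges to an integral varifold $V$ in $\B(f(y),t)$. By (\ref{low}), its support is the limit of the images within this ball.

For a smooth function $h$ on the Grassmannian and a test field $Z$, the divergence theorem gives $|\int h(P)\,{\rm div}_MZ|\leq C\int|\alpha|\to0$. Hence the restriction of $V$ to any Borel set of tangent directions is a stationary integral varifold. By the monotonicity formula, such a restriction has a definite mass if its support meets a given compact set. Thus locally only finitely many directions occur. A stationary varifold with a single tangent direction is invariant under translations in that direction. So $V$ is a locally finite sum of planes with integer multiplicities, and one of them, $\Pi_y$, contains $f(y)$.

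\emph{Step 2: $f$ is a homeomorphism onto a plane.} Take $t=1/4$. The mass of $V$ is at most $\frac32\omega_mt^m$, and $\Pi_y$ contributes at least $\omega_mt^m$. Hence there is $t_0=t_0(m)\in(0,1/4)$ such that in $\B(f(y),t_0)$ the varifold $V$ is $\Pi_y$ with multiplicity one. Along a subsequence, $D(y_j,1/4)$ converges to a compact subset of $X$. Let $U$ be the part of this subset mapped into $\B(f(y),t_0)$. Then $U$ is an open neighbourhood of $y$, and $f:U\to\Pi_y\cap\B(f(y),t_0)$ is proper and onto.

This map is also injective. Suppose that $z\neq z'$ in $U$ have the same image, and let $z_j\to z$, $z_j'\to z'$. For small $t$, the sets $D(z_j,t)$ and $D(z_j',t)$ lie in $D(y_j,1/4)$ and are disjoint by (\ref{diam}). By Step 1 each contributes to $V$ a plane through $f(z)$. This contradicts multiplicity one.

So every $y\in X$ has a neighbourhood mapped homeomorphically onto a flat disc of radius $t_0$ centred at $f(y)$. As $X$ is connected, all these discs lie in one plane $\Pi$, and $f:X\to\Pi$ is a covering. It is therefore a homeomorphism.

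Since $f$ is proper, $D(x_j,L)$ stays at bounded distance from $x_j$. Since $f$ is injective, the points of $D(x_j,L)$ mapped near $f(y)$ belong to $D(y_j,1/4)$ for large $j$. Hence $D(x_j,L)$ converges in $\B(0,L)$ to $\Pi$ with multiplicity one.

\emph{Step 3: $f$ is an isometry.} For a Lipschitz function $g$, a test function $\zeta$ and a constant vector $w$, the divergence theorem reads
\begin{equation}\label{div}
\int g\langle\nabla\zeta,w\rangle=-\int\zeta\big(\langle\nabla g,w\rangle+g\langle H,w\rangle\big).
\end{equation}
Apply this on $D(x_j,L)$, with $g$ the distance to $y_j$, $\zeta\in C_c^\infty(\B(0,L))$ and $w\in\Pi$ a unit vector. In the limit, $G=d_X(y,f^{-1}(\cdot))$ satisfies $|\int_\Pi G\,\partial_w\zeta|\leq\int_\Pi|\zeta|$. So $G$ is $1$-Lipschitz and $f$ is an isometry. This proves (a) and (b) under (\ref{apriori}). It also gives $\vol D(x_j,t)\to\omega_mt^m$ for every $t$.

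\emph{Step 4: (\ref{apriori}) always holds.} It suffices to show that $\liminf\lambda/\rho>0$. Otherwise there are $z_j\to\infty$ with $\lambda(z_j)\leq\rho(z_j)/j^2$. Starting at $z=z_j$, replace $z$ by a point $z'\in B(z,j\lambda(z))$ with $\lambda(z')<\lambda(z)/2$ for as long as one exists. The total displacement is at most $2\rho(z_j)/j$, so the process stops at some point $x_j$. With $r_j=\lambda(x_j)$, both (\ref{apriori}) and the hypotheses of the proposition hold. By Step 3 and monotonicity in $t$, along a subsequence $\vol D(x_j,tr_j)/(tr_j)^m\to\omega_m$ uniformly for $t\in[1,2]$. Then $\lambda(x_j)\geq2r_j$, a contradiction.
\end{proof}

Taking $r=d(x,y)$ in (a), we obtain
\begin{equation}\label{arc}
\frac{d(x,y)}{|\varphi(x)-\varphi(y)|}\to1\qquad\text{as }\rho(x)\to\infty\text{ and }\frac{d(x,y)}{\rho(x)}\to0.
\end{equation}

\subsection{$M$ is properly immersed}

Condition (\ref{hyp}) does not bound the curvature of any single geodesic. It does bound the curvature of their limits.

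\begin{proposition}\label{geo}
Let $\gamma_j$ be unit speed minimal geodesics from $p$ to $x_j$, with $R_j=\rho(x_j)\to\infty$. Let $c:[0,1]\to\R^n$ be a uniform limit of the curves $c_j(s)=\varphi(\gamma_j(R_js))/R_j$. Then $c$ has unit speed, is locally $C^{1,1}$ on $(0,1]$, and satisfies $|c''(s)|\leq a/s$.
\end{proposition}

\begin{proof}
If $m=1$, then (\ref{hyp}) says that $(|c_j''|-a/s)_+\to0$ in $L^1_{\rm loc}(0,1]$, and the claim follows. Let $m\geq2$ and rescale by $1/R_j$. Fix $s_0\in(0,1]$ and a small $\epsilon>0$. Put $y_j=\gamma_j(R_js_0)$, $D_j=D(y_j,\epsilon)$ and $\Lambda=a/(s_0-2\epsilon)$. By Proposition \ref{flat}, for large $j$ we have $D_j\subset B(y_j,2\epsilon)$ and $\vol D_j\leq(1+\delta)\omega_m\epsilon^m$. By (\ref{hyp}), $\int_{D_j}(|\alpha|-\Lambda)_+\to0$. So $D_j$ subconverges to an integral varifold with mean curvature at most $m\Lambda$. By (\ref{low}) its support contains $c(s)$ for $s$ near $s_0$. By Allard's theorem it is a $C^1\cap W^{2,2}_{\rm loc}$ graph $\Sigma$ in $\B(c(s_0),\delta\epsilon)$.

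We claim that $|\alpha_\Sigma|\leq\Lambda$ a.e. Take unit vectors $u,v,w\in\R^n$ and let $g=\langle Pu,v\rangle$. Then $|g|\leq1$ and $|\nabla g|\leq|\alpha|$ on $D_j$. Applying (\ref{div}) on $D_j$ and passing to the limit gives
\[
\Big|\int_\Sigma g\langle\nabla\zeta,w\rangle\Big|\leq\Lambda\int_\Sigma|\zeta|\,(1+m|w-Pw|).
\]
Now (\ref{div}) on $\Sigma$ shows that $|\langle\nabla g,w\rangle|\leq\Lambda(1+2m|w-Pw|)$ a.e. By separability, at almost every point this holds for all $u,v,w$. For $u=w$ tangent and $v$ normal it reads $|\langle\alpha_\Sigma(w,w),v\rangle|\leq\Lambda$. This proves the claim, and in particular $\Sigma$ is $C^{1,1}$.

Mollifying the graph gives smooth graphs which converge to $\Sigma$ in $C^1$ and satisfy $|\alpha|\leq\Lambda'$, with $\Lambda'\to\Lambda$. On these, a short geodesic of length $h$ has chord at least $\int_{-h/2}^{h/2}\cos(\Lambda'\xi)\,d\xi$. Hence points of $\Sigma$ near $c(s_0)$ at intrinsic distance $h$ are at Euclidean distance at least $h-\Lambda^2h^3/24$.

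Finally, $d_\Sigma(c(s),c(s+h))=h$ for $s$ and $s+h$ near $s_0$. The inequality $\leq$ holds because $c$ is $1$-Lipschitz. For the other one, take any curve in $\Sigma$ joining the two points, inscribe a fine polygon in it, and approximate the vertices by points of $D_j$, the first and the last on $\gamma_j$. Since $\gamma_j$ is minimal, (\ref{arc}) shows that the curve has length at least $h$. Lemma \ref{chord} now gives $|c''|\leq\Lambda$ near $s_0$, and we let $\epsilon\to0$.
\end{proof}

If $\bar a(M)<a_1$ we may take $a<a_1$. The curves $c_j$ are $1$-Lipschitz, so they always subconverge. Proposition \ref{geo} and Lemma \ref{spiral} give $\liminf|\varphi|/\rho\geq\kappa_1>0$. This proves (i).

\subsection{$M$ has finite topology}

Let $a<a_0$ and $m\geq2$, since (ii) and (iii) are trivial for $m=1$. Outside a compact set we shall replace $\varphi$ by a smoothed immersion $\psi$ such that $|\psi|$ has no critical points. Below, $C$ and the constants in $O(\cdot)$ depend only on $m$, $n$ and $a$.

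Fix a smooth $\chi\geq0$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $\pi_y$ be the orthogonal projection onto the affine tangent plane of $M$ at $y$. For $\rho(x)$ large and $t>0$ small put $r=t|\varphi(x)|$, and for $z\in\B(\varphi(x),r)$ define
\[
S_{x,t}(z)=\frac{\int_{B(x,6r)}\chi\big(\frac{|\varphi(y)-z|}{t|z|}\big)\,\pi_y(z)\,dV(y)}{\int_{B(x,6r)}\chi\big(\frac{|\varphi(y)-z|}{t|z|}\big)\,dV(y)}.
\]
This map is smooth in $z$. By (\ref{arc}) the integrands vanish for $5r\leq d(x,y)\leq7r$. Hence $S_{x,t}(z)$ does not change when $x$ is moved slightly.

Fix a small $\eta>0$. There are $R$ and $\tau\in(0,\eta)$ such that, whenever $\rho(x)>R$ and $t\leq\tau$, some affine $m$-plane $\Pi_{x,t}\ni\varphi(x)$ has the following properties.
\begin{itemize}
\item[(A)] On $B(x,10r)$ the map $\varphi$ changes distances by at most $\eta r$, and its image is within Hausdorff distance $\eta r$ of $\Pi_{x,t}\cap\B(\varphi(x),10r)$.
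\item[(B)] $|S_{x,t}-\pi_{x,t}|\leq\eta r$ and $|dS_{x,t}-P_{x,t}|\leq\eta$, where $\pi_{x,t}$ is the orthogonal projection onto $\Pi_{x,t}$ and $P_{x,t}=d\pi_{x,t}$.
\end{itemize}
This follows from Proposition \ref{flat} by contradiction. For (B), varifold convergence makes the rescaled maps $S_{x,t}$ converge in $C^1$ to the same average taken over a plane, and that average is the projection onto the plane.

By (A), $|P_{x,t}-P_{x,t/2}|\leq C\eta$. By (A) and the smoothness of $\varphi$, there is a smooth function $\ell:M\to(0,\tau/2)$ so small that $|P_{x,t}-P(x)|\leq C\eta$ for $t<2\ell(x)$. We may also require $|\varphi||\nabla\ell|\leq1$, by taking for $\ell$ the sum of a partition of unity with very small coefficients. Fix a smooth $\mu:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[3/2,\infty)$. For integers $k\leq0$ put $t_k=2^k\tau$ and $\mu_k=\mu(t_k/\ell)$. Then $|\nabla\mu_k|\leq C/(t_k|\varphi|)$.

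Define maps $\psi_k$, $k\leq0$, on $\{\rho>R\}$ by setting $\psi_k=\varphi$ wherever $t_k<2\ell$, and
\[
\psi_{k+1}(x)=\psi_k(x)+\mu_k(x)\big(S_{x,t_k}(\psi_k(x))-\psi_k(x)\big).
\]
The two rules are compatible, and near each point only finitely many steps are nontrivial. We claim that each $\psi_k$ is a well defined smooth immersion with
\begin{equation}\label{ind}
|\psi_k-\varphi|\leq\eta t_k|\varphi|,\qquad |w-P_{x,t_k}w|\leq C\eta|w|\quad\text{for }w\in d\psi_k(T_xM).
\end{equation}
This is clear where $t_k<2\ell$. Assume it for $k$ near $x$. Then $\psi_{k+1}$ is defined and smooth near $x$. Since $\pi_{x,t_k}$ fixes $\varphi(x)$, (B) gives $|S_{x,t_k}(\psi_k(x))-\varphi(x)|\leq2\eta t_k|\varphi(x)|$, and the first inequality follows for $k+1$.

Next let $v\in T_xM$ be nonzero, $w=d\psi_k(v)$ and $w'=d\psi_{k+1}(v)$. If $t_k\geq2\ell(x)$, then $\mu_k=1$ near $x$ and $w'=dS_{x,t_k}(w)$. If $t_k<2\ell(x)$, then $\psi_k=\varphi$ near $x$ and
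\[
w'=w+\mu_k\big(dS_{x,t_k}(w)-w\big)+d\mu_k(v)\big(S_{x,t_k}(\varphi(x))-\varphi(x)\big).
\]
In both cases, (B) and the choice of $\ell$ give $w'=P_{x,t_k}w+O(\eta)|w|$, with a constant independent of the one in (\ref{ind}). From (\ref{ind}) we need only that $|P_{x,t_k}w|\geq|w|/2$. Thus $w'\neq0$, and $w'$ makes an angle $O(\eta)$ with $\Pi_{x,t_k}$, hence with $\Pi_{x,t_{k+1}}$. So the constant does not grow with $k$, and the claim is proved.

Put $\psi=\psi_0$, and suppose that $|\psi|$ has critical points $x_j\to\infty$. Passing to a subsequence, let $\gamma_j,R_j,c$ be as in Proposition \ref{geo}, and let $r_j=\tau|\varphi(x_j)|$. By (A) and (\ref{ind}), the vector
\[
\big(\varphi(x_j)-\varphi(\gamma_j(R_j-r_j))\big)/r_j
\]
is within $C\eta$ of $d\psi(T_{x_j}M)$, and this space is orthogonal to $\psi(x_j)$. By Proposition \ref{geo} the vector tends to $c'(1)+O(\tau)$, while $\psi(x_j)/R_j=c(1)+O(\eta)$ for large $j$. Hence $\langle c(1),c'(1)\rangle\leq C\eta$. If $\eta$ was chosen with $C\eta<\kappa_0$, this contradicts Lemma \ref{spiral}.

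By (i) and (\ref{ind}), $|\psi|\to\infty$ at infinity. So for large $T$ the level set $N_T=\{|\psi|=T\}$ is a closed hypersurface bounding a compact domain of $M$, and the gradient flow identifies $\{|\psi|\geq T\}$ with $N_T\times[0,\infty)$. This proves (ii).

\subsection{The ends when $\bar a(M)=0$}

It suffices to show that for large $T$ every component of $N_T$ is diffeomorphic to $\mathbb S^{m-1}$. This is clear for $m=2$, so let $m\geq3$.

Now (\ref{hyp}) holds for every $a>0$. So in the proof of Proposition \ref{geo} the curve $c$ is a segment issuing from $0$, and $\Sigma$ is flat. As $\Sigma$ contains a piece of $c$, it lies in an $m$-dimensional linear subspace. For $s_0=1$ the radius $\delta\epsilon$ does not depend on the sequence $x_j$, and we may assume $\tau<\delta\epsilon/20$. It follows that, with $r=\tau|\varphi(x)|$, the set $\varphi(B(x,10r))$ lies within $o(r)$ of an $m$-dimensional linear subspace $E_x$ as $x\to\infty$. By (A), $E_x$ makes an angle $O(\eta)$ with $\Pi_{x,\tau}$, and an angle $o(1)$ with $E_{x'}$ if $d(x,x')\leq r$.

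Give $N_T$ the metric induced by $\psi/T$, fix $x\in N_T$, and let $W$ be the ball of radius $10$ about $x$ in $N_T$. By (A) and (\ref{ind}), a curve starting at a point $x'$ whose image under $\psi$ is shorter than $\tau|\varphi(x')|/2$ stays in $B(x',\tau|\varphi(x')|)$. Every $x'\in W$ is reached from $x$ by at most $C/\tau$ such curves. So the angle between $E_{x'}$ and $E_x$ is $o(1)$ as $T\to\infty$. Thus on $W$ both $\psi/T$ and the tangent spaces of $\psi$ are within $C\eta$ of $E_x$. Projecting $\psi$ to $E_x$ and normalizing, we get a local diffeomorphism $q:W\to\mathbb S^{m-1}$ that changes lengths by a factor $1+O(\eta)$.

Lift the meridians from $q(x)$ to $-q(x)$ to curves starting at $x$. Their endpoints lie in the discrete set $q^{-1}(-q(x))$ and depend continuously on a direction in the connected sphere $\mathbb S^{m-2}$, so they coincide. The lifts therefore define a section $\mathbb S^{m-1}\to N_T$ of $q$. It is an injective local diffeomorphism, hence a diffeomorphism onto the component of $x$. This proves (iii).\qed

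\section{Proof of Theorem \ref{sharp}}

\subsection{Two building blocks}

We first thicken the extremal curves of Lemma \ref{spiral} into hypersurfaces. Let $a\in\{a_0,a_1\}$. Put $\theta(s)=0$ on $[0,1]$ and $\theta(s)=a\log s$ on $[1,a^2]$, and let $\Gamma(s)=\int_0^se^{i\theta}\in\mathbb C$. Then
\[
\Gamma(s)=\frac{se^{i\theta(s)}+ia}{1+ia}\qquad(1\leq s\leq a^2).
\]
Since $\theta(a^2)$ is $\pi$ or $3\pi$, we have $\Gamma(a^2)=ia$ and $\Gamma'(a^2)=-1$. So reflection in the imaginary axis extends $\Gamma$ to a closed, locally convex $C^{1,1}$ curve. For $a=a_0$ this curve is convex. For $a=a_1$ we have $\theta(a)=3\pi/2$, and hence $\Gamma(a)=0=\Gamma(0)$.

\begin{proposition}\label{block}
Let $m\geq2$ and $\epsilon>0$. For $i=0,1$ there is a smooth, connected, complete hypersurface $\Sigma_i$ of $\R^{m+1}$, flat near a point $o$, with $a(\Sigma_i)\leq a_i$ and $\rho_o|\alpha|\leq a_i+\epsilon$ everywhere, where $\rho_o$ is the intrinsic distance to $o$. Moreover:
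\begin{itemize}
\item $\Sigma_0$ is embedded and coincides with two parallel hyperplanes outside a compact set;
\item $\Sigma_1$ has a point $o'\neq o$ with the same image as $o$.
\end{itemize}
\end{proposition}

\begin{proof}
For $a=a_0$ put $k=m-1$, and let $N^k\subset\R^{k+1}$ be the convex hypersurface obtained by rotating $\Gamma$ about the imaginary axis (the closed curve itself if $k=1$). For $a=a_1$ put $k=1$, and let $N$ be the closed immersed curve $\Gamma$. Let $s\in[0,a^2]$ be the distance in $N$ from the initial point $q_0$.

The principal curvatures of $N$ vanish for $s<1$ and lie in $[0,a/s]$ for $s>1$. This needs checking only for the rotational curvature $\sin\theta/{\rm Re}\,\Gamma$ when $a=a_0$. In that case $a\,{\rm Re}\,\Gamma-s\sin\theta$ has derivative $-\sin\theta\leq0$ on $[1,a^2]$ and vanishes at $a^2$, so it is nonnegative.

For $t\geq0$ define
\[
\beta(t)=\min\Big\{\frac\pi2,\ a\log\Big(1+\frac t{a^2}\Big)\Big\}\ \ (a=a_0),\qquad
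\beta(t)=\arctan\frac{at}{a^2+t}\ \ (a=a_1).
\]
In both cases $\beta$ is concave and nondecreasing, $\beta(0)=0$, and
\begin{equation}\label{beta}
\beta'\leq\frac a{a^2+t},\qquad\tan\beta\geq\frac{at}{a^2+t}.
\end{equation}
Put $f=\int_0^t\sin\beta$ and $g=\int_0^t\cos\beta$. Let $\nu$ be the unit normal of $N$ with $d\nu\geq0$. Define $\Phi:N\times\R^{m-k}\to\R^{m+1}$ by
\[
\Phi(q,t\omega)=\big(q+f(t)\nu(q),\ g(t)\,\omega\big),\qquad t\geq0,\ |\omega|=1,
\]
and let $o=(q_0,0)$. This parametrizes a complete $C^{1,1}$ hypersurface with unit normal $(\cos\beta\,\nu,-\sin\beta\,\omega)$. For $a=a_0$ it is embedded, and it lies in two parallel hyperplanes once $\beta=\pi/2$. For $a=a_1$ it passes through $\Phi(o)$ again at $s=a$, $t=0$. Up to sign, its principal curvatures are
\[
\beta',\qquad\frac{\sin\beta}g\quad(\text{only if }m-k\geq2),\qquad\frac{\kappa\cos\beta}{1+f\kappa},
\]
where $\kappa$ runs over the principal curvatures of $N$. We show that each is at most $a/\rho_o$.

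Clearly $\rho_o\leq s+t\leq a^2+t$, which settles $\beta'$. The second curvature occurs only for $a=a_1$. Since $g\geq t\cos\beta$, it is at most $(\tan\beta)/t=a/(a^2+t)$. For the third it suffices to prove that
\begin{equation}\label{key}
\rho_o\cos\beta\leq s+af\qquad(s\geq1).
\end{equation}
By concavity, $f\geq\frac t2\sin\beta$. So if $a\sin\beta\geq2\cos\beta$, then $t\cos\beta\leq af$, and (\ref{key}) follows from $\rho_o\leq s+t$.

There remains the initial interval of $t$ on which $a\tan\beta<2$. Let $q(\cdot)$ be the unit speed meridian from $q_0$ to $q$, and consider the path $u\mapsto(q(us),ut\omega)$, $0\leq u\leq1$. Its speed is at most $\sqrt{s^2+t^2}+s\,\theta'(us)f(ut)$. Since $f$ is convex, $f(ut)\leq uf(t)$. Therefore
\[
\rho_o\leq\sqrt{s^2+t^2}+af(t)(1-1/s).
\]
So it is enough to show that $\cos\beta\sqrt{s^2+t^2}\leq s+af/s$. Squaring and using $s\geq1$, we see that this follows from
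\[
(1+t^2)\cos^2\beta\leq1+2af.
\]
Equality holds at $t=0$. Comparing derivatives, it suffices that $t\leq(a+(1+t^2)\beta')\tan\beta$. By (\ref{beta}), this holds if
\begin{equation}\label{last}
\frac t{a\beta'}\leq1+t^2.
\end{equation}
For $a=a_0$ the left side is $t+t^2/a^2\leq t+t^2/2$. For $a=a_1$ we have $a^2>12$, and $a\tan\beta<2$ forces $t<3$. The left side is then
\[
t+t^2\Big(\frac2{a^2}+\frac t{a^2}+\frac t{a^4}\Big)\leq t+\frac{t^2}2.
\]
Since $t\leq1+t^2/4$, (\ref{last}) holds in both cases. Hence $\rho_o|\alpha|\leq a$ almost everywhere.

It remains to smooth the hypersurface. Take a smooth atlas in which the immersion is $C^{1,1}$, mollify in the charts, and patch with a partition of unity, leaving the flat ends unchanged when $a=a_0$. The first derivatives change arbitrarily little. The new second derivatives are, up to an arbitrarily small error, averages of the old ones at nearby points. For fixed first derivatives, $|\alpha|$ is a seminorm in the second derivatives. So the bound on $\rho_o|\alpha|$ persists up to an error that is as small as we wish and tends to $0$ at infinity. Embeddedness persists too.

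Near $o$, write the hypersurface as a graph over its tangent plane and cut off the graph function at a small scale $\sigma$. This flattens it near $o$ and keeps $|\alpha|$ bounded independently of $\sigma$, while $\rho_o=O(\sigma)$ on the modified part. Distances change by a factor tending to $1$ as $\sigma\to0$. Finally, for $a=a_1$ the smoothing has separated the images of $o$ and $o'$ by an arbitrarily small vector. We correct this with a fixed bump function supported near $o'$.
\end{proof}

\subsection{An example with infinitely many ends}

We construct connected, properly embedded hypersurfaces $M_j\ni p=0$ which, outside a ball $\B(0,R_j)$, coincide with $2^j$ parallel hyperplanes meeting that ball. Let $M_0$ be a hyperplane and $R_0=1$.

Given $M_j$, let $h_1,\ldots,h_{2^j}$ be the signed distances of its hyperplanes from $0$. Take $\Sigma_0$ with $\epsilon=2^{-j}$, place it with $o$ at the origin and its tangent plane there parallel to the hyperplanes, and dilate it by a large factor $L$. Since $\Sigma_0$ has a tubular neighbourhood of uniform width, the parallel hypersurfaces of $L\Sigma_0$ at the distances $h_i$ are embedded and disjoint. They agree with the hyperplanes of $M_j$ in a ball of radius proportional to $L$. Let $M_{j+1}$ be their union outside $\B(0,R_j)$, together with $M_j\cap\B(0,R_j)$. Outside a compact set it consists of $2^{j+1}$ parallel hyperplanes.

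Let $x$ be a newly added point at which $\alpha\neq0$, and let $\bar x$ be the corresponding point of $L\Sigma_0$. Then $\rho_o(\bar x)$ is at least a fixed multiple of $L$. As $L\to\infty$ we have, uniformly in $x$,
\[
|\alpha(x)|=(1+o(1))|\alpha(\bar x)|,\qquad\rho(x)\leq C_j+(1+o(1))\rho_o(\bar x),
\]
where $C_j$ does not depend on $L$. So for large $L$ we have $\rho|\alpha|\leq a_0+2^{1-j}$ on the new part. Choose $R_{j+1}>2R_j$ so large that $\B(0,R_{j+1})$ also contains minimal geodesics from $p$ to all points of the support of $\alpha$. Then later steps do not spoil the estimate.

The union $M=\bigcup_j(M_j\cap\B(0,R_j))$ is connected and properly embedded, and $a(M)\leq a_0$. The set $M\setminus\B(0,R_j)$ has $2^j$ unbounded components, so $M$ has infinitely many ends. Theorem \ref{main} then forces $a(M)=a_0$.

\subsection{An example that is not proper}

Let $m\geq2$. Suppose that a hypersurface has a flat end, that is, an end which is a hyperplane minus a disc. To \emph{graft} $\Sigma_i$ onto it, place $\Sigma_i$ tangent to the hyperplane with $o$ at the centre of the disc, dilate it about $o$ by a large factor $L$, remove the disc from it, and put the result in place of the end. As above, $\rho|\alpha|\leq a_i+2\epsilon$ on the new part if $L$ is large.

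Start with a hyperplane through $p=0$. At step $j$ take $\epsilon=2^{-j}$ and graft $\Sigma_0$ onto the available flat end. This creates two flat ends. Keep one for the next step, and graft $\Sigma_1$ onto the other. The image of $o'$ is the centre of the disc, which does not depend on the dilation factor $L$ of $\Sigma_1$. So a perturbation of $\Sigma_1$ near $o'$, of size $O(1/L)$ in $C^2$ before the dilation, moves this image to the origin. For large $L$ we still have $\rho|\alpha|\leq a_1+3\epsilon$. In each graft we take the disc so large that the removed end is at distance greater than $j$ from $p$ and misses all paths used in earlier estimates.

The resulting hypersurface $M$ is complete, and a divergent sequence of its points is mapped to the origin. So $M$ is not proper. Any divergent sequence in $M$ has a subsequence that either stays in one copy of $\Sigma_1$ or runs through steps $j\to\infty$. Since $a(\Sigma_1)\leq a_1$, in both cases $\limsup\rho|\alpha|\leq a_1$. Theorem \ref{main} then gives $a(M)=a_1$.

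For $m=1$, follow a ray ending at $0$ by the loops $L_j\Gamma|_{[0,a_1]}$, where $L_{j+1}/L_j\to\infty$. Rotate each loop so that the whole curve is $C^1$, and mollify as before. The curve returns to the unit disc infinitely often and has $a(M)=a_1$.\qed

\section{Proof of Theorem \ref{had}}

We reduce to a plane curve, in the spirit of Alexander--Bishop \cite{AB}. Reshetnyak's majorization theorem \cite{Rs} states that for every closed rectifiable curve in a Hadamard manifold $Y$ there are a compact convex set $K\subset\R^2$, possibly degenerate, and a $1$-Lipschitz map $K\to Y$ which takes the boundary curve of $K$ to the given curve, preserving arc length.

Let $\varphi:M\to Y$ be the immersion. Take $a>a(M)$ and $R_0$ such that $\rho|\alpha|<a$ where $\rho\geq R_0$. Let $\gamma:[0,R]\to M$ be a minimal geodesic from $p$ to a point $x$ with $R>e^{3\pi/(2a)}R_0$. Close up $\sigma=\varphi\circ\gamma$ with the geodesic of $Y$ from $\varphi(x)$ to $\varphi(p)$, and apply Reshetnyak's theorem. The closing geodesic is minimizing, so it corresponds to a straight segment of $\partial K$. Let $c:[0,R]\to\R^2$ be the remaining arc, with $c(0)=0$. Then
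\[
|c(s+h)-c(s)|\geq d_Y(\sigma(s),\sigma(s+h))=h-\tfrac1{24}|\alpha(\gamma',\gamma')(s)|^2h^3+O(h^4).
\]
By Lemma \ref{chord}, $|c''(s)|\leq a/s$ on $[R_0,R]$. So Lemma \ref{spiral} applies after rescaling.

If $a<a_1$, we get $d_Y(\varphi(p),\varphi(x))=|c(R)|\geq\kappa_1R$, and $\varphi$ is proper. If $a<a_0$, the angle at $c(R)$ between the arc and the segment is acute. The majorizing map is $1$-Lipschitz and preserves arc length along both, so the corresponding angle in $Y$ is acute too. Hence the proper function $d_Y(\varphi(p),\varphi(\cdot))$ has positive derivative in the direction $\gamma'(R)$. It therefore has no critical points outside a compact set, and $M$ has finite topology.\qed

\begin{thebibliography}{99}
\bibitem{AB} S. Alexander, R. Bishop, \emph{Comparison theorems for curves of bounded geodesic curvature in metric spaces of curvature bounded above}, Differential Geom. Appl. 6 (1996).
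\bibitem{Al} W. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem{An} M. Anderson, \emph{The compactification of a minimal submanifold in Euclidean space by the Gauss map}, IHES preprint (1984).
\bibitem{BC} G. P. Bessa, M. S. Costa, \emph{On submanifolds with tamed second fundamental form}, Glasgow Math. J. 51 (2009); arXiv:0805.0323.
\bibitem{BGP} G. P. Bessa, V. Gimeno, V. Palmer, \emph{Asymptotically extrinsic tamed submanifolds}, arXiv:1512.08667.
\bibitem{BJM} G. P. Bessa, L. Jorge, J. F. Montenegro, \emph{Complete submanifolds of $\R^n$ with finite topology}, Comm. Anal. Geom. 15 (2007); arXiv:math/0601582.
\bibitem{CE} M. do Carmo, M. F. Elbert, \emph{Complete hypersurfaces in Euclidean spaces with finite strong total curvature}, Comm. Anal. Geom. 27 (2019).
\bibitem{Ca} G. Carron, \emph{$L^2$-cohomologie et in\'egalit\'es de Sobolev}, Math. Ann. 314 (1999).
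\bibitem{CO} S. S. Chern, R. Osserman, \emph{Complete minimal surfaces in Euclidean $n$-space}, J. Analyse Math. 19 (1967).
\bibitem{GP} V. Gimeno, V. Palmer, \emph{Volume growth, number of ends and the topology of a complete submanifold}, arXiv:1112.4042.
\bibitem{Hu} J. Hutchinson, \emph{Second fundamental form for varifolds and the existence of surfaces minimising curvature}, Indiana Univ. Math. J. 35 (1986).
\bibitem{MS} J. Michael, L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).
\bibitem{MSv} S. M\"uller, V. \v{S}ver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. 42 (1995).
\bibitem{Pe} A. Petrunin, \emph{Veronese minimizes normal curvatures}, preprint (2024).
\bibitem{Re} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. 104 (1960).
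\bibitem{Rs} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968).
\bibitem{Se} S. Semmes, \emph{Chord-arc surfaces with small constant I}, Adv. Math. 85 (1991).
\bibitem{To} P. Topping, \emph{Relating diameter and mean curvature for submanifolds of Euclidean space}, Comment. Math. Helv. 83 (2008).
\bibitem{Wh} B. White, \emph{Complete surfaces of finite total curvature}, J. Differential Geom. 26 (1987).
\bibitem{Zh} L. Zhang, \emph{Total curvature and topology of complete Euclidean immersions: heat kernel and boundary Morse approaches}, arXiv:2611.33992.
\end{thebibliography}

\end{document}
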